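\documentclass[a4paper,12pt]{article}

\usepackage{amsmath, amsthm, amssymb}
\usepackage{hyperref}
\usepackage[margin = 1.0in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ka}{\kappa}
\newcommand{\la}{\lambda}
\newcommand{\eps}{\epsilon}
\newcommand{\tri}{\triangle}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\diam}{diam}

\title{Theorems of Carath\'eodory and Tverberg\\ with optimal constants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We determine the exact error in the no-dimension theorems of Carath\'eodory and Tverberg due to Adiprasito, B\'ar\'any, Mustafa and Terpai, and we study how it falls when the dimension is known. If $P$ lies in the unit ball of $\R^d$ and $r\le d$, then every point of $\conv P$ is within $\ka(d,r)=\sqrt{(d+1-r)/(rd)}$ of the convex hull of $r$ points of $P$. This is optimal for all $d$ and $r$, and proves a conjecture of B\'ar\'any and F\"uredi. For all $n$ and $k$ we find the optimal radius in the no-dimension Tverberg theorem, known before when $k$ divides $n$. In the unit ball of $\R^d$ the optimal Tverberg radius is exactly $1/d$ when $kd<n\le (k-1)(d+1)$, and it tends to $\ka(d,r)$ when $k\to\infty$, $n/k\to r$ and $n-rk\to\infty$.
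\end{abstract}

\section{Introduction}

The theorems of Carath\'eodory~\cite{Carath} and Tverberg~\cite{Tv} both spend about $d+1$ points of $\R^d$ on each convex hull. Adiprasito, B\'ar\'any, Mustafa and Terpai~\cite{ABMT} asked what happens when fewer points are available, and showed that the conclusions survive up to an error that does not depend on $d$. This paper is about the exact size of that error.

We start with Carath\'eodory's theorem. By \cite[Theorem 1.1]{ABMT}, every $a\in\conv P$ is closer than $\diam P/\sqrt{2r}$ to the convex hull of some $r$ points of $P$. This estimate is tight only in the limit $d\to\infty$, and for $r=d+1$ the true error is zero. What is the truth in between? Write $B$ for the closed Euclidean unit ball of $\R^d$, centred at the origin $o$, and set
\[
\ka(d,r)=\sqrt{\frac{d+1-r}{rd}}.
\]
This is the distance from $o$ to the faces with $r$ vertices of a regular simplex inscribed in $B$. Our first result says that no configuration is worse.

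\begin{theorem}\label{th:Cara}
Let $P\subset B\subset\R^d$ be a finite set, $r\in[d]$ and $a\in\conv P$. Then there is $Q\subset P$ with $|Q|\le r$ such that
\[
d(a,\conv Q)\le \ka(d,r)\sqrt{1-|a|^2}.
\]
For $r\ge2$ one can achieve $d(a,\conv Q)<\ka(d,r)$, unless $a=o$ and $P$ is the vertex set of a regular $d$-simplex inscribed in $B$.
\end{theorem}

This confirms a conjecture of B\'ar\'any and F\"uredi, of which Tinarrage~\cite{Tin} recently proved the cases $r\le\lceil (d+1)/2\rceil$; see Section~\ref{sec:hist}.

We turn to Tverberg's theorem. By \cite[Theorem 1.3]{ABMT}, any $n$ points of diameter $D$ can be split into $k$ parts whose convex hulls meet a ball of radius $(2+\sqrt2)\sqrt{k/n}\,D$. Finding the smallest such radius is the first open problem in Polyanskii's survey~\cite{Pol}. When $k$ divides $n$ the answer follows from the work of Barabanshchikova, Ivanov and Polyanskii~\cite{BIP}. Here is the answer in general.

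\begin{theorem}\label{th:Tv}
Let $2\le k\le n$, write $n=kr+s$ with $0\le s<k$, and set
\[
\tau(n,k)=\begin{cases}
\dfrac14\left(\dfrac{k-s}{r}+\dfrac{s}{r+1}-\dfrac{(k-2)^2}{n}\right)&\mbox{if } k-s\le 2r+2,\\[3mm]
\dfrac1r\left(1-\dfrac1{k-s}\right)&\mbox{if } k-s> 2r+2.
\end{cases}
\]
For every set $P$ of $n$ points in $\R^d$ there are a point $q$ and a partition $P_1,\ldots,P_k$ of $P$ with
\[
d(q,\conv P_i)\le\sqrt{\frac{\tau(n,k)}2}\,\diam P\quad\mbox{ for every } i\in[k].
\]
For the vertex set of a regular $(n-1)$-simplex no smaller bound is possible.
\end{theorem}

The extremal example needs $d\ge n-1$. For smaller $d$ the constant $\ka(d,r)$ appears again. Tverberg's theorem gives radius zero once $n>(k-1)(d+1)$, and the next theorem gives the exact radius in a whole range below this threshold. Note that $\ka(d,d)=1/d$.

\begin{theorem}\label{th:kd}
If $P\subset B\subset\R^d$ has $n\ge kd+1$ points, then there are a point $q$ and a partition $P_1,\ldots,P_k$ of $P$ with $d(q,\conv P_i)\le 1/d$ for every $i\in[k]$. The bound $1/d$ is best possible whenever $kd+1\le n\le(k-1)(d+1)$.
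\end{theorem}

For smaller parts we get the optimal radius asymptotically, at the price of a number of extra points that does not depend on $k$.

\begin{theorem}\label{th:rk}
Let $r\in[d]$, $\eps>0$ and $M=(1+2/\eps)^d$. If $P\subset B\subset\R^d$ has $n\ge r(k+M)$ points, then there are a point $q$ and a partition $P_1,\ldots,P_k$ of $P$ with
\[
d(q,\conv P_i)\le\ka(d,r)+\eps\quad\mbox{ for every } i\in[k].
\]
\end{theorem}

We expect that neither $\eps$ nor the extra points are needed, but we do not prove this; see Conjecture~\ref{conj}. In the Tverberg-type statements points may be repeated. The examples with repeated points can be perturbed into sets of distinct points with an arbitrarily small change in the radius.

\section{Carath\'eodory in every dimension}\label{sec:cara}

Theorem~\ref{th:Cara} comes from a statement about variances. Let $\tri$ be a simplex with affinely independent vertices $p_1,\ldots,p_m$, and let $\la_1(x),\ldots,\la_m(x)$ be the barycentric coordinates of $x\in\tri$. Define
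\begin{equation}\label{eq:V}
V(x)=\sum_{i=1}^m\la_i(x)|p_i-x|^2=\sum_{i=1}^m\la_i(x)|p_i|^2-|x|^2 .
\end{equation}
This is the variance of the random vertex whose mean is $x$. The average of $r$ independent copies of that vertex has variance $V(x)/r$. We can always gain a further factor $(m-r)/(m-1)$. All random points in this paper take finitely many values.

\begin{theorem}\label{th:var}
Let $m\ge2$, $r\in[m]$ and $a\in\tri$. There is a random point $X$, each value of which lies in a face of $\tri$ with at most $r$ vertices, such that $\Ex X=a$ and
\[
\Ex|X-a|^2\le\frac{m-r}{r(m-1)}\,V(a).
\]
If $2\le r<m$ and $V(a)>0$, the inequality can be made strict unless $\tri$ is regular with centre $a$.
\end{theorem}

In the normalization of \cite{ABMT}, Theorem~\ref{th:Cara} takes the following form. The regular simplex with $m$ vertices shows that it is tight for all $n$, $d$ and $r$.

\begin{corollary}\label{cor:diam}
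Let $P$ be a set of $n$ points in $\R^d$, $m=\min\{n,d+1\}$, $r\in[m]$ and $a\in\conv P$. Then some $Q\subset P$ with $|Q|=r$ satisfies
\[
d(a,\conv Q)\le\sqrt{\frac1{2r}-\frac1{2m}}\,\diam P.
\]
\end{corollary}

B\'ar\'any and F\"uredi work with cylinders. The $\rho$-{\sl cylinder} above $Q$ is $Q^\rho=\conv Q+(L\cap\rho B)$, where $L$ is the linear subspace of all vectors orthogonal to the affine hull of $Q$.

\begin{corollary}\label{cor:cyl}
If $r\in[d]$ and $P\subset B$ is a finite set of at least $r$ points, then $\conv P$ is covered by the cylinders $Q^{\ka(d,r)}$, where $Q\subset P$ and $|Q|=r$.
\end{corollary}

{\bf Example.} The dimension brings no such gain in the coloured setting. Let the $j$th colour class be $\{e_j,-e_j\}$ for $j\in[r]$, where $e_1,\ldots,e_r$ are orthonormal. The convex hull of each class contains $o$, and that of each transversal is at distance $1/\sqrt r$ from $o$, even when $r=d$.

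\section{Earlier and related results}\label{sec:hist}

The bound $1/\sqrt r$ for sets in the unit ball is Maurey's lemma~\cite{Pis}, proved by independent sampling. Its history is told in \cite[Section 3]{ABMT}. The dependence on $d$ was studied by B\'ar\'any and F\"uredi~\cite{BF1,BF2}, in connection with computing the volume and approximating the ball by polytopes. They proved Corollary~\ref{cor:cyl} with radius $\sqrt{(d+1-r)/(d(r-1))}$, and conjectured that the regular simplex is the worst case; see also \cite[Section 4.5]{Tin}. The case $r=d$ is the classical fact that a simplex in $B$ has inradius at most $1/d$.

Tinarrage~\cite{Tin} solved the problem in which $a$ must be approximated by the centroid of $r$ points, repetitions allowed. The optimal error there is $\sqrt{s(d+1-s)/(dr^2)}$ with $s=\min\{r,\lfloor (d+1)/2\rfloor\}$. This equals $\ka(d,r)$ for $r\le\lceil (d+1)/2\rceil$ and is larger for the remaining values of $r$, so there unequal weights are necessary. To our knowledge the conjecture was open for $\lceil (d+1)/2\rceil<r<d$. We also point out that when $r$ divides $m$, the variance in Theorem~\ref{th:var} is attained by the random group method of Rao, Hartley and Cochran~\cite{RHC} from survey sampling.

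Our proof descends through the faces of a simplex one dimension at a time, an idea we take from B\'ar\'any and F\"uredi. Their step is a projection to the nearest facet, which would suffice for Corollary~\ref{cor:diam} but loses in the unit ball setting. Our step is a random move with mean zero, whose cost is measured against the remaining variance $V$.

Algorithmic versions of the no-dimension Tverberg theorem were given by Choudhary and Mulzer~\cite{CM}, and by Har-Peled and Robson~\cite{HR}, who also lowered the constant. The tight coloured theorem of \cite{BIP} gives the radius $\sqrt{(k-1)/(2kr)}\,\diam P$ with $r=\lfloor n/k\rfloor$. Our proof of Theorem~\ref{th:Tv} follows their strategy: optimize a quadratic function under swaps, and then bound a circumradius by pairwise distances, as in Alexander~\cite{Al}. What we add is a swap inequality for uncoloured parts of different sizes, which is exact for the regular simplex.

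The proof of Theorem~\ref{th:kd} adapts the smallest ball argument of Tverberg~\cite{Tv2} and of Tverberg and Vre\'cica~\cite{TV}. In the plane, the version of Theorem~\ref{th:kd} normalized by the diameter follows, even for $2k$ points, from a result of Fekete and Meijer on matchings; see \cite[Section 4.2]{Pol}. The topological step in Theorem~\ref{th:rk} is a variant of Shapley's KKMS theorem~\cite{Sh}.

We do not discuss Helly's theorem, because \cite[Theorem 5.1]{ABMT} is already exact. For $d+1$ sets its constant is once more $\ka(d,k)$.

\section{Tverberg's theorem without dimension}\label{sec:nodim}

The sizes of the parts in Theorem~\ref{th:Tv} can be prescribed. For positive $n_1,\ldots,n_k$ define
\begin{equation}\label{eq:F}
F(n_1,\ldots,n_k)=\max\left\{\sum_{i=1}^k\frac{w_i(1-w_i)}{n_i}\ :\ w_i\ge0,\ \sum_{i=1}^kw_i=1\right\}.
\end{equation}

\begin{theorem}\label{th:sizes}
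Let $n_1,\ldots,n_k$ be positive integers with sum $n$, and let $P$ be a set of $n$ points in $\R^d$. There is a partition $P_1,\ldots,P_k$ of $P$ with $|P_i|=n_i$ such that the centroids of the parts lie in a ball of radius $\sqrt{F(n_1,\ldots,n_k)/2}\,\diam P$. If $P$ is the vertex set of a regular $(n-1)$-simplex, then for no partition with these sizes does a smaller ball meet every $\conv P_i$.
\end{theorem}

We will see that $\tau(n,k)$ is the value of $F$ at sizes that are as equal as possible. When $k$ divides $n$ it equals $(k-1)/(kr)$, in agreement with \cite{BIP}. In all other cases it is strictly smaller than $(k-1)/(kr)$. For instance, $\tau(2k-1,k)\to9/16$ as $k\to\infty$, while $(k-1)/k\to1$.

Since $\tau(n,k)<1/r<2k/n$, the constant $2+\sqrt2$ of \cite{ABMT} can be replaced by $1$. No smaller constant works for all $n$ and $k$, as one sees by taking $n=2k-\lfloor\sqrt k\rfloor$ and $k\to\infty$.

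\section{Tverberg's theorem in dimension $d$}\label{sec:dim}

Theorem~\ref{th:rk} is obtained by rounding a fractional version, in which there is no loss at all.

\begin{theorem}\label{th:frac}
Let $N\subset B\subset\R^d$ be a finite non-empty set, let $\mu(p)>0$ for $p\in N$, and let $r\in[d]$. There are a point $q$ and numbers $x_S\ge0$, indexed by the non-empty sets $S\subset N$ with $|S|\le r$, such that
\[
\sum_{S\ni p}x_S=\mu(p)\ \mbox{ for all }p\in N,\qquad\mbox{and}\qquad d(q,\conv S)\le\ka(d,r)\ \mbox{ whenever }x_S>0.
\]
\end{theorem}

Let $T(d,n,k)$ be the least $\rho$ such that any $n$ points in $B\subset\R^d$ have a partition into $k$ parts whose convex hulls meet a ball of radius $\rho$. Repeating the vertices of a regular simplex gives the following lower bound.

\begin{proposition}\label{prop:lower}
With $u=\lceil n/(d+1)\rceil$ we have $T(d,n,k)^2\ge\frac1d\left(\frac ku-1\right)$.
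\end{proposition}

Together with Theorem~\ref{th:rk} this shows that, for fixed $r\le d$,
\[
T(d,n,k)\to\ka(d,r)\quad\mbox{ when } k\to\infty,\ \ n/k\to r\ \mbox{ and }\ n-rk\to\infty .
\]
When $n=rk$ is divisible by $d+1$, the proposition gives exactly $T(d,rk,k)\ge\ka(d,r)$. This suggests a common extension of the classical and the no-dimension theorems.

\begin{conjecture}\label{conj}
$T(d,rk,k)\le\ka(d,r)$ for all $k$ and all $r\in[d+1]$.
\end{conjecture}

The case $r=1$ is trivial and the case $r=d+1$ follows from Tverberg's theorem. Theorem~\ref{th:kd} misses the case $r=d$ by a single point, and Theorem~\ref{th:frac} is the fractional relaxation for every $r$. The conjecture itself remains open.

The remaining sections contain the proofs. Sections~\ref{sec:pvar} and~\ref{sec:pcara} deal with Carath\'eodory's theorem, Section~\ref{sec:ptv} with the no-dimension Tverberg theorem, and Sections~\ref{sec:pkd} and~\ref{sec:prk} with Tverberg's theorem in dimension $d$.

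\section{Proof of Theorem~\ref{th:var}}\label{sec:pvar}

The main step is the case $r=m-1$.

\begin{lemma}\label{l:step}
Let $m\ge2$ and $a\in\tri$. There is a random point $Y$ on the relative boundary of $\tri$ with $\Ex Y=a$ and
\[
\Ex|Y-a|^2\le\frac{V(a)}{(m-1)^2}.
\]
If $m\ge3$ and $V(a)>0$, the inequality is strict unless $\tri$ is regular with centre $a$.
\end{lemma}

{\bf Proof.} We work in the affine hull of $\tri$. If $a$ is on the boundary $\partial\tri$, take $Y=a$. So assume that $a$ is an interior point, that is, all $\al_i=\la_i(a)$ are positive.

First we construct $Y$. Let $c$ maximize on $\tri$ the continuous function
\[
\varphi(c)=\min_{x\in\partial\tri}\left(|x-c|^2-|a-c|^2\right),
\]
and let $\rho=d(c,\partial\tri)$. Then $\rho^2-|a-c|^2=\varphi(c)\ge\varphi(a)>0$. So the ball with centre $c$ and radius $\rho>0$ lies in $\tri$ and has $a$ in its interior. Let $Z$ be the finite set of points where this ball touches $\partial\tri$.

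We claim that $a\in\conv Z$. Otherwise there is a vector $v$ with $\ip v{a-x}>0$ for all $x\in Z$, and hence for all $x$ in an open neighbourhood $U$ of $Z$. For $x\in\partial\tri$ we have
\[
|x-c-tv|^2-|a-c-tv|^2=|x-c|^2-|a-c|^2+2t\ip v{a-x}.
\]
For $x\in U$ this exceeds $\varphi(c)$ whenever $t>0$. On the compact set $\partial\tri\setminus U$ it exceeds $\varphi(c)$ at $t=0$, and so also for all small $t$. Thus $\varphi(c+tv)>\varphi(c)$ for small $t>0$, a contradiction. Hence there is a random point $Y\in Z$ with mean $a$, and
\[
\Ex|Y-a|^2=\Ex|Y-c|^2-|a-c|^2=\rho^2-|a-c|^2 .
\]

Next we estimate this quantity. Translate and scale so that $c=o$ and $\rho=1$. Then $|a|<1$, and we must show that $(m-1)^2(1-|a|^2)\le V(a)$. Write the barycentric coordinates as
\[
\la_i(x)=\be_i\left(1+\ip{u_i}x\right),\qquad\mbox{where }\be_i=\la_i(o)>0 .
\]
They are non-negative on the unit ball, so $|u_i|\le1$. Their sum is identically $1$, so $\sum\be_i=1$ and $\sum\be_iu_i=o$. Summing $1-\al_i=\la_i(p_i)-\la_i(a)=\be_i\ip{u_i}{p_i-a}$ over $i$ and using the Cauchy--Schwarz inequality gives
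\begin{equation}\label{eq:CS}
m-1=\sum_{i=1}^m\be_i\ip{u_i}{p_i-a}\le\sum_{i=1}^m\be_i|p_i-a|\le\sqrt{V(a)}\left(\sum_{i=1}^m\frac{\be_i^2}{\al_i}\right)^{1/2}.
\end{equation}
Put $t_i=\ip{u_i}a$. Then $\al_i=\be_i(1+t_i)$, $|t_i|\le|a|<1$ and $\sum\be_it_i=0$. Therefore
\begin{equation}\label{eq:t}
\sum_{i=1}^m\frac{\be_i^2}{\al_i}=\sum_{i=1}^m\be_i\,\frac{1-t_i}{1-t_i^2}\le\frac{\sum_i\be_i(1-t_i)}{1-|a|^2}=\frac1{1-|a|^2}.
\end{equation}
Inequalities (\ref{eq:CS}) and (\ref{eq:t}) give the required bound.

Suppose finally that $m\ge3$ and equality holds throughout. Then $u_i$ is the unit vector in the direction of $p_i-a$, and $|t_i|=|a|$ for all $i$. If $a\ne o$, all the $u_i$ are parallel to $a$ and the vertices are collinear, which is impossible. So $a=o$ and $\al_i=\be_i$. Equality in the Cauchy--Schwarz inequality now shows that all the $|p_i|$ have the same value $R$, so $p_i=Ru_i$. For $i\ne j$, the equation $\la_i(p_j)=0$ becomes $\ip{p_i}{p_j}=-R$. Hence $\tri$ is regular with centre $a$. \qed

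\medskip
{\bf Proof} of Theorem~\ref{th:var}. For $r=1$ let $X=p_i$ with probability $\la_i(a)$. Now fix $r\ge2$ and put $\theta_m=\frac{m-r}{r(m-1)}$. Then $1-\theta_m=\frac{(r-1)m}{r(m-1)}>0$, and for $m>r$
\begin{equation}\label{eq:rec}
1-\theta_m=(1-\theta_{m-1})\left(1-\frac1{(m-1)^2}\right).
\end{equation}
We use induction on $m$, taking $X=a$ when $m=r$. For $m>r$ take $Y$ from Lemma~\ref{l:step} and write $\sigma=\Ex|Y-a|^2$. By (\ref{eq:V}), $V(x)+|x|^2$ is an affine function of $x$, so
\[
\Ex V(Y)=V(a)-\sigma .
\]
Each value $y$ of $Y$ lies in a facet, and $V(y)$ is the same whether it is computed in that facet or in $\tri$. Conditionally on $Y=y$, choose $X$ by the induction hypothesis for $y$ and this facet. Then $\Ex(X\mid Y)=Y$, so $\Ex X=a$ and
\[
\Ex|X-a|^2=\sigma+\Ex|X-Y|^2\le\sigma+\theta_{m-1}\left(V(a)-\sigma\right).
\]
By Lemma~\ref{l:step} and (\ref{eq:rec}),
\[
V(a)-\Ex|X-a|^2\ge(1-\theta_{m-1})\left(V(a)-\sigma\right)\ge(1-\theta_m)V(a).
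\]
This is the claimed inequality, and it is strict whenever the one in Lemma~\ref{l:step} is. \qed

\section{Proofs of Theorem~\ref{th:Cara} and its corollaries}\label{sec:pcara}

{\bf Proof} of Theorem~\ref{th:Cara}. By Carath\'eodory's theorem, $a$ lies in a simplex with affinely independent vertices $p_1,\ldots,p_m\in P$, where $m\le d+1$. If $m\le r$ we are done. Otherwise note that $V(a)\le1-|a|^2$ by (\ref{eq:V}), and that $\frac{m-r}{r(m-1)}$ is non-decreasing in $m$. Theorem~\ref{th:var} gives
\begin{equation}\label{eq:chain}
\Ex|X-a|^2\le\frac{m-r}{r(m-1)}V(a)\le\ka(d,r)^2\left(1-|a|^2\right),
\end{equation}
and some value of $X$ is at least as close to $a$ as required.

Suppose now that $r\ge2$ and $d(a,\conv Q)\ge\ka(d,r)$ for every $Q\subset P$ with $|Q|\le r$. For every choice of the simplex we then have $m>r$, $a=o$, and equality throughout (\ref{eq:chain}). As $\frac{m-r}{r(m-1)}$ is strictly increasing in $m$, we get $m=d+1$ and $V(a)=1$. So every simplex spanned by $P$ and containing $o$ is a regular $d$-simplex inscribed in $B$. Fix one, with vertices $p_1,\ldots,p_{d+1}$, and let $p\in P$. The ray from $o$ in the direction $-p$ meets some facet, say the one opposite to $p_i$. Then $o$ is in the convex hull of $p$ and this facet, which must again be a regular simplex with centre $o$. Hence $p=-\sum_{j\ne i}p_j=p_i$. \qed

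\medskip
{\bf Proof} of Corollary~\ref{cor:diam}. The set $P$ lies in an affine subspace of dimension $m-1$, so for $r=m$ the claim is Carath\'eodory's theorem. By Jung's theorem~\cite{Jung}, $P$ lies in a ball of that subspace of radius $\sqrt{(m-1)/(2m)}\,\diam P$. For $r<m$ apply Theorem~\ref{th:Cara} to this ball, add points to $Q$ if necessary, and note that $\ka(m-1,r)^2\cdot\frac{m-1}{2m}=\frac1{2r}-\frac1{2m}$. \qed

\medskip
{\bf Proof} of Corollary~\ref{cor:cyl}. Given $a\in\conv P$, let $y$ be a point nearest to $a$ in the union of the convex hulls of the $r$-element subsets of $P$. Then $|a-y|\le\ka(d,r)$, and we may assume that $y\ne a$. Let $Q\subset P$ be a smallest set with $y\in\conv Q$. Then $|Q|\le r$ and $y$ is in the relative interior of $\conv Q$, so $a-y$ is orthogonal to the affine hull of $Q$. Since $a\in\conv P$, some $p\in P$ has $\ip{p-y}{a-y}>0$, and then $\conv(Q\cup\{p\})$ is closer to $a$ than $y$ is. This forces $|Q|=r$. \qed

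\section{Proofs of Theorems~\ref{th:sizes} and~\ref{th:Tv}}\label{sec:ptv}

We use two identities. For weights $w_i\ge0$ with sum $1$, points $x_1,\ldots,x_k,q$ and $\bar x=\sum w_ix_i$,
\begin{align}
\sum_iw_i|x_i-q|^2&=|\bar x-q|^2+\sum_{i<j}w_iw_j|x_i-x_j|^2,\label{eq:id1}\\
\sum_{i<j}w_iw_j\left(\frac1{n_i}+\frac1{n_j}\right)&=\sum_i\frac{w_i(1-w_i)}{n_i}.\label{eq:id2}
\end{align}

{\bf Proof} of Theorem~\ref{th:sizes}. Put $D=\diam P$ and write $c_i$ for the centroid of $P_i$. Among the partitions with $|P_i|=n_i$ choose one that minimizes $\Phi=\sum n_i|c_i|^2$. Let $i\ne j$. Swapping $x\in P_i$ with $y\in P_j$ replaces $c_i$ by $c_i-(x-y)/n_i$ and $c_j$ by $c_j+(x-y)/n_j$. So it changes $\Phi$ by
\[
-2\ip{c_i-c_j}{x-y}+\left(\frac1{n_i}+\frac1{n_j}\right)|x-y|^2,
\]
and this is non-negative. The average of $x-y$ over all $x\in P_i$ and $y\in P_j$ is $c_i-c_j$. Hence
\begin{equation}\label{eq:swap}
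|c_i-c_j|^2\le\frac{D^2}2\left(\frac1{n_i}+\frac1{n_j}\right).
\end{equation}
Let $q$ and $\rho$ be the centre and the radius of the smallest ball containing $c_1,\ldots,c_k$. As is well known, $q$ is a convex combination $\sum w_ic_i$ in which $w_i>0$ only if $|c_i-q|=\rho$. By (\ref{eq:id1}), (\ref{eq:swap}) and (\ref{eq:id2}),
\[
\rho^2=\sum_{i<j}w_iw_j|c_i-c_j|^2\le\frac{D^2}2\sum_i\frac{w_i(1-w_i)}{n_i}\le\frac{D^2}2F(n_1,\ldots,n_k).
\]

For the lower bound let $P$ be the standard basis of $\R^n$, so that $D^2=2$. Suppose that a ball of radius $\rho$ contains a point $x_i\in\conv P_i$ for each $i$. The $x_i$ are pairwise orthogonal and $|x_i|^2\ge1/n_i$, so $|x_i-x_j|^2\ge1/n_i+1/n_j$. Now (\ref{eq:id1}) and (\ref{eq:id2}), with the maximizing weights from (\ref{eq:F}), give $\rho^2\ge F(n_1,\ldots,n_k)$. \qed

\medskip
{\bf Proof} of Theorem~\ref{th:Tv}. By Theorem~\ref{th:sizes} it suffices to show that $\tau(n,k)$ is the minimum of $F$ over positive integers with sum $n$. The function $F$ is symmetric, and it is convex because it is a maximum of convex functions. If $n_i\ge n_j+2$, then $(n_i-1,n_j+1)$ is a convex combination of $(n_i,n_j)$ and $(n_j,n_i)$, so passing to it does not increase $F$. Hence the minimum is attained when $t=k-s$ of the sizes equal $r$ and the other $s$ equal $r+1$.

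The function maximized in (\ref{eq:F}) is concave in $w$. So a probability vector $w$ is a maximizer if, for some $\la$, we have $(1-2w_i)/n_i\le\la$ for all $i$, with equality when $w_i>0$.

If $t\le2r+2$, take $\la=(k-2)/n$ and $w_i=(1-\la n_i)/2$. These weights have sum $1$. They are non-negative because $n=k(r+1)-t\ge(k-2)(r+1)$. We get
\[
F=\sum_i\frac{1-\la^2n_i^2}{4n_i}=\frac14\left(\frac tr+\frac s{r+1}-\frac{(k-2)^2}n\right).
\]
If $t>2r+2$, put weight $1/t$ on each part of size $r$ and weight $0$ on the others. The condition holds with $\la=(1-2/t)/r>1/(r+1)$, and $F=(1-1/t)/r$. \qed

\section{Proof of Theorem~\ref{th:kd}}\label{sec:pkd}

Consider all systems consisting of a point $q\in\R^d$ and pairwise disjoint non-empty sets $Q_1,\ldots,Q_k\subset P$, each with at most $d$ points. Choose a system for which $\rho=\max_id(q,\conv Q_i)$ is smallest and, subject to this, the set $I=\{i:d(q,\conv Q_i)=\rho\}$ has the fewest elements. It suffices to show that $\rho\le1/d$, since the unused points can then be added to any part.

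Suppose that $\rho>1/d$, and let $y_i$ be the point of $\conv Q_i$ nearest to $q$. Then $q\in\conv\{y_i:i\in I\}$, for otherwise a small move of $q$ towards this convex hull would decrease $\rho$. As $n>kd$, some $p\in P$ belongs to none of the $Q_i$. There is $i\in I$ with $\ip{p-q}{y_i-q}\le0$. Then $\ip{p-y_i}{q-y_i}\ge\rho^2>0$, so the segment from $y_i$ to $p$ comes closer than $\rho$ to $q$. Thus $S=Q_i\cup\{p\}$ satisfies $d(q,\conv S)<\rho$.

We claim that $d(q,\conv Q')<\rho$ for some $Q'\subset S$ with $|Q'|\le d$. If $q\notin\conv S$, the point of $\conv S$ nearest to $q$ lies in a supporting hyperplane, and so in the convex hull of at most $d$ points of $S$. If $q\in\conv S$, Theorem~\ref{th:Cara} with $r=d$ gives $Q'$ with $d(q,\conv Q')\le1/d<\rho$. In both cases, replacing $Q_i$ by $Q'$ either decreases $\rho$, or keeps $\rho$ and decreases $|I|$. This is a contradiction.

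For the lower bound let $v_1,\ldots,v_{d+1}$ be the vertices of a regular simplex inscribed in $B$. If $n\le(k-1)(d+1)$, we can form $P$ from at most $k-1$ copies of each $v_j$. Take any partition into $k$ parts and any point $q$. Since $\sum v_j=o$, some $j$ has $\ip{v_j}q\ge0$. Some part contains no copy of $v_j$. That part lies in the hyperplane $\{x:\ip{v_j}x=-1/d\}$, whose distance from $q$ is at least $1/d$. \qed

\section{Proofs of Theorems~\ref{th:frac} and~\ref{th:rk} and Proposition~\ref{prop:lower}}\label{sec:prk}

{\bf Proof} of Theorem~\ref{th:frac}. We may assume that $\sum_p\mu(p)=1$. Let $\Sigma$ be the simplex of probability vectors $\nu$ on $N$, and put $q(\nu)=\sum_p\nu(p)p$. Fix $\eta>0$. For each non-empty $S\subset N$ with $|S|\le r$ define the continuous function
\[
g_S(\nu)=\max\left\{0,\ \ka(d,r)+\eta-d\left(q(\nu),\conv S\right)\right\}\cdot\prod_{p\in S}\nu(p).
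\]
Theorem~\ref{th:Cara}, applied to the support of $\nu$ and the point $q(\nu)$, shows that $g_S(\nu)>0$ for some $S$. Writing $\mathbf 1_S$ for the indicator vector of $S$, we get a continuous map $f:\Sigma\to\Sigma$,
\[
f(\nu)=\frac{\sum_Sg_S(\nu)\mathbf 1_S}{\sum_Sg_S(\nu)|S|}.
\]
If $\nu(p)=0$, then $g_S(\nu)=0$ for all $S\ni p$, so $f$ sends each face of $\Sigma$ into itself. By a standard consequence of Brouwer's theorem, such a map is onto. Choose $\nu$ with $f(\nu)=\mu$, and set $q=q(\nu)$ and $x_S=g_S(\nu)/\sum_{S'}g_{S'}(\nu)|S'|$. This proves the theorem with $\ka(d,r)+\eta$ in place of $\ka(d,r)$. Since $q\in B$ and $0\le x_S\le1$, we can let $\eta\to0$ along a sequence on which $q$ and all the $x_S$ converge. \qed

\medskip
{\bf Proof} of Theorem~\ref{th:rk}. Let $N$ be a maximal subset of $P$ with pairwise distances larger than $\eps$. Comparing volumes gives $|N|\le M$. Assign each point of $P$ to a point of $N$ within distance $\eps$, and let $\mu(p)\ge1$ be the number of points assigned to $p\in N$.

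Take $q$ and the $x_S$ from Theorem~\ref{th:frac}. By the cone version of Carath\'eodory's theorem in $\R^{|N|}$, we may assume that at most $|N|$ of the $x_S$ are non-zero. Since $r\sum x_S\ge\sum|S|x_S=n$, we have
\[
\sum_S\lfloor x_S\rfloor\ge\frac nr-M\ge k .
\]
For each $S$ form $\lfloor x_S\rfloor$ subsets of $P$, each consisting of one point assigned to $p$ for every $p\in S$. All these subsets can be taken pairwise disjoint, because $\sum_{S\ni p}\lfloor x_S\rfloor\le\mu(p)$. The convex hull of each of them is within $\ka(d,r)+\eps$ of $q$. Keep $k$ of them, and add the other points of $P$ to any part. \qed

\medskip
{\bf Remark.} The number $M$ can be made independent of $d$. By \cite[Section 3.1]{BIP}, any $rk$ points in $B$ have a partition into $k$ parts whose convex hulls meet a ball of radius $1/\sqrt r$. As $\ka(d,r)^2\ge1/r-1/d$, this radius is at most $\ka(d,r)+\eps$ when $d\ge\eps^{-2}$. So Theorem~\ref{th:rk} also holds with $M=(1+2/\eps)^{1/\eps^2}$.

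\medskip
{\bf Proof} of Proposition~\ref{prop:lower}. We may assume that $u\le k$. Let $P$ consist of at most $u$ copies of each vertex $v_j$ of a regular simplex inscribed in $B$. Note that $|\sum\gamma_jv_j|^2=\frac{d+1}d\sum\gamma_j^2$ whenever $\sum\gamma_j=0$.

Suppose that a ball of radius $\rho$ contains a point $x_i\in\conv P_i$ for each $i\in[k]$, and let $\al_{ij}$ be the barycentric coordinate of $x_i$ at $v_j$. Put $\bar\al_j=\frac1k\sum_i\al_{ij}$ and $\bar x=\frac1k\sum_ix_i$. For each $j$ at most $u$ of the $\al_{ij}$ are non-zero, so $\frac1k\sum_i\al_{ij}^2\ge\frac ku\bar\al_j^2$. Also $\sum_j\bar\al_j^2\ge1/(d+1)$, because $\sum_j\bar\al_j=1$. Therefore
\[
\rho^2\ge\frac1k\sum_i|x_i-\bar x|^2=\frac{d+1}d\sum_j\left(\frac1k\sum_i\al_{ij}^2-\bar\al_j^2\right)\ge\frac1d\left(\frac ku-1\right),
\]
as claimed. \qed

\begin{thebibliography}{99}

\bibitem{ABMT} K. Adiprasito, I. B\'ar\'any, N. H. Mustafa, T. Terpai, Theorems of Carath\'eodory, Helly, and Tverberg without dimension, {\it Discrete Comput. Geom.} {\bf 64} (2020), 233--258; arXiv:1806.08725.

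\bibitem{Al} R. Alexander, The circumdisk and its relation to a theorem of Kirszbraun and Valentine, {\it Math. Mag.} {\bf 57} (1984), 165--169.

\bibitem{BIP} P. Barabanshchikova, G. Ivanov, A. Polyanskii, Tight colorful no-dimensional Tverberg theorem, arXiv:2408.05814.

\bibitem{BF1} I. B\'ar\'any, Z. F\"uredi, Computing the volume is difficult, {\it Discrete Comput. Geom.} {\bf 2} (1987), 319--326.

\bibitem{BF2} I. B\'ar\'any, Z. F\"uredi, Approximation of the sphere by polytopes having few vertices, {\it Proc. Amer. Math. Soc.} {\bf 102} (1988), 651--659.

\bibitem{Carath} C. Carath\'eodory, \"Uber den Variabilit\"atsbereich der Koeffizienten von Potenzreihen, {\it Math. Ann.} {\bf 64} (1907), 95--115.

\bibitem{CM} A. Choudhary, W. Mulzer, No-dimensional Tverberg theorems and algorithms, arXiv:1907.04284.

\bibitem{HR} S. Har-Peled, E. W. Robson, No-dimensional Tverberg partitions revisited, arXiv:2306.01678.

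\bibitem{Jung} H. Jung, \"Uber die kleinste Kugel, die eine r\"aumliche Figur einschliesst, {\it J. Reine Angew. Math.} {\bf 123} (1901), 241--257.

\bibitem{Pis} G. Pisier, Remarques sur un r\'esultat non publi\'e de B. Maurey, {\it S\'eminaire d'Analyse Fonctionnelle} (1980--81), 1--12.

\bibitem{Pol} A. Polyanskii, No-dimensional Tverberg-type problems, arXiv:2506.13451.

\bibitem{RHC} J. N. K. Rao, H. O. Hartley, W. G. Cochran, On a simple procedure of unequal probability sampling without replacement, {\it J. Roy. Statist. Soc. Ser. B} {\bf 24} (1962), 482--491.

\bibitem{Sh} L. S. Shapley, On balanced games without side payments, in {\it Mathematical Programming}, Academic Press, 1973, 261--290.

\bibitem{Tin} R. Tinarrage, Sharp approximate Carath\'eodory theorem and application to iterated Delaunay refinement, arXiv:2606.25854.

\bibitem{Tv} H. Tverberg, A generalization of Radon's theorem, {\it J. London Math. Soc.} {\bf 41} (1966), 123--128.

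\bibitem{Tv2} H. Tverberg, A generalization of Radon's theorem II, {\it Bull. Austral. Math. Soc.} {\bf 24} (1981), 321--325.

\bibitem{TV} H. Tverberg, S. Vre\'cica, On generalizations of Radon's theorem and the ham sandwich theorem, {\it European J. Combin.} {\bf 14} (1993), 259--264.

\end{thebibliography}

\end{document}
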